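\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\title{A Short Proof that Simple Pricing is Approximately Optimal\\ for an Additive Buyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Rev}{\ensuremath{\textsc{Rev}}}
\newcommand{\SRev}{\ensuremath{\textsc{SRev}}}
\newcommand{\BRev}{\ensuremath{\textsc{BRev}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ items to one additive buyer whose item values are independent. Babaioff, Immorlica, Lucier, and Weinberg proved that the better of \emph{selling separately} and \emph{bundling together} earns at least a sixth of the optimal revenue.

We give a self-contained proof of this theorem that fits on one page, applies directly to arbitrary distributions, and yields a factor of $5$. The main observation is that deleting the buyer's favorite item squares the tail bound that the bundling revenue places on her total value. The proof uses no core-tail decomposition, duality, truncation, or variance estimate.
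\end{abstract}

\section{Introduction}

A seller wants to earn as much as possible from one buyer, and knows only the distribution of her values. What should he offer her? If he has one item, he can do no better than to post a price~\cite{Myerson81}. If he has two, the best offer may already be an uncountable menu of lotteries~\cite{DDT17}. Babaioff, Immorlica, Lucier, and Weinberg~\cite{BILW20} showed that, for an additive buyer with independent values, all of this complexity is worth at most a constant factor. Their theorem has since been reproved and sharpened several times, by means of duality, second-moment estimates, and entropy. Here we ask a different question: \emph{how little is needed to prove it?}

\subsection{A Single Additive Buyer}

The buyer's value $v_i\geq 0$ for item $i$ is drawn independently from a distribution $D_i$, and she values a set of items at the sum of their values. We compare the optimal revenue $\Rev$ with the revenue $\SRev$ from pricing each item on its own and the revenue $\BRev$ from pricing the grand bundle. Two examples of Hart and Nisan show that both ways of pricing are needed.

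\paragraph{Example One: Equal-Revenue Items~\cite{HN17}.} Let $\Pr[v_i\geq t]=1/t$ for all $t\geq 1$ and all $i$. Then $\SRev=n$, while $\BRev=\Theta(n\log n)$.

\paragraph{Example Two: Items on Different Scales~\cite{HN17}.} Let $v_i$ be $2^i$ with probability $2^{-i}$ and $0$ otherwise. Then $\SRev=n$, while $\BRev=O(1)$.

\bigskip

The examples also show the obstacle to a proof. The obvious upper bound on revenue is the buyer's expected total value, but this is infinite in the first example and far above $\BRev$ in the second. The usual remedy is to cut each distribution into a bounded core and a rare tail, and to analyze the two separately.

\subsection{Our Result}

We show that no cut is necessary.

\bigskip
\noindent\textbf{Main Result} (Informal). \emph{For one additive buyer with independent item values, $\Rev\leq \SRev+4\cdot\BRev$. In particular, the better of the two pricings is a $5$-approximation.}
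\bigskip

This implies the main theorem of~\cite{BILW20}, which has factor $6$, under the same hypotheses. Smaller factors are known (see Section~\ref{sec:related}), so our contribution is the proof. It occupies Sections~\ref{sec:decomp} and~\ref{sec:main}, and relies only on the optimality of a posted price for a single item.

\paragraph{Brief Intuition.} Let $V$ be the buyer's total value, and let $N$ be her value for everything except her favorite item. A known argument shows that no mechanism beats selling separately by more than $\E[N]$. To bound $\E[N]$, read the definition of $\BRev$ as a tail bound: $\Pr[V>t]\leq \BRev/t$. This bound just fails to be integrable.

Now reveal the values one at a time. One large item can carry the running total past $t$, but $N$ does not count the largest item. For $N$ to exceed $2t$, the running total must pass $t$, and then the unrevealed items must pass $t$ \emph{again}. By independence, this has probability at most $(\BRev/t)^2$, which is integrable at infinity.

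\section{Related Work}\label{sec:related}

\subsection{Prior Work}

Hart and Nisan~\cite{HN17} began the comparison of $\SRev$ and $\BRev$ with $\Rev$, and Li and Yao~\cite{LY13} introduced the core-tail decomposition. The proof in~\cite{BILW20} conditions on the set of items in the tail, bounds the revenue of each such set, and treats the core by a variance bound and Chebyshev's inequality. Ma and Simchi-Levi~\cite{MS21} refined this analysis to a factor of $5.2$. Cai, Devanur, and Weinberg~\cite{CDW16} derived the benchmark $\SRev+\E[N]$ by duality, and recovered the factor $6$ by splitting $\E[N]$ into a core and a tail.

Both of our steps have antecedents. Lemma~\ref{lem:decomp} is the benchmark of~\cite{CDW16}, and it is also implicit in the proof that $\Rev\leq n\cdot\SRev$ in~\cite{BILW20}. We prove it by the rebate (``marginal mechanism'') argument of~\cite{HN17,CH13}, arranged so that we never condition on which item is the favorite. Lemma~\ref{lem:square} is proved by the first-crossing argument behind the Hoffmann-J{\o}rgensen inequality~\cite{HJ74}; see~\cite{KN00} for versions of that inequality which discount the largest summands. What is new, to our knowledge, is the observation that this argument bounds $\E[N]$ by $\BRev$ alone, and so replaces the analysis of both the core and the tail.

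\subsection{Recent Work}

Three papers from 2026 improve the constant. Cai et al.~\cite{CGJ26} obtain $3.52$. They start from the same benchmark as we do, bound $\E[N]$ by the mean of a sum of capped values, and then solve two extremal problems for the second moment of that sum. Giannakopoulos and Hahn~\cite{GH26} obtain $2.5$ from a Lagrangian dual with item-wise caps, and prove a lower bound of $2.19$.

The simplest earlier proof that we know is due to Huang~\cite{Huang26}, and it too avoids duality and the core-tail decomposition. It studies the residual $V-u$, where $u$ is the buyer's utility. After truncating the menu to make the residual bounded, it bounds the residual's variation by a sum of one-coordinate variations, and charges these to $\SRev$ and to the value left unallocated. One version treats regular distributions first and then corrects for ironing, giving $\Rev\leq\SRev+2\cdot\BRev$. Another uses tensorization of entropy, giving $\Rev\leq\SRev+\frac{\pi^2}{6}\BRev$. Our proof shares with the first version the standard estimate $\int_0^\infty\Pr[V>t]^2\,dt\leq 2\cdot\BRev$, and our constant is weaker. In exchange, we need no residual, no measure of variation, and no limiting argument: the mechanism drops out after one pointwise inequality. Appendix~\ref{app:table} lists the ingredients of each proof.

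\section{Preliminaries}\label{sec:prelim}

The buyer's values $\vec v=(v_1,\ldots,v_n)$ are drawn from $D=D_1\times\cdots\times D_n$, where each $D_i$ is an arbitrary distribution on $\mathbb{R}_{\geq0}$. A mechanism is a pair of measurable maps $(x,p)$. On report $\vec w\in\mathbb{R}_{\geq0}^n$, it awards item $i$ with probability $x_i(\vec w)\in[0,1]$ and charges $p(\vec w)\in\mathbb{R}$ in expectation. This gives a buyer with values $\vec v$ utility $\sum_i v_ix_i(\vec w)-p(\vec w)$. We call the mechanism \emph{truthful} if it is incentive compatible and individually rational: for every $\vec v$, reporting $\vec v$ maximizes this utility and makes it non-negative.\footnote{A truthful mechanism specified only on the support of $D$ extends to all of $\mathbb{R}_{\geq 0}^n$. Let every other type choose her best option from the closure of its menu, together with the option of receiving and paying nothing.} We write $y^+=\max\{y,0\}$ and use the following notation.

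\begin{itemize}
\item $V=\sum_i v_i$: the value of the grand bundle.
\item $N=V-\max_i v_i$: the value of all items but one favorite. Thus $0\leq N\leq V-v_k$ for every $k$.
\item $\Rev(D)$: the supremum of $\E[p(\vec v)]$ over truthful mechanisms.
\item $\SRev(D)=\sum_i r_i$, where $r_i=\sup_{t\geq0}t\cdot\Pr[v_i\geq t]$: the revenue from selling separately.
\item $\BRev(D)=\sup_{t\geq0}t\cdot\Pr[V\geq t]$: the revenue from bundling together.
\end{itemize}

The one fact we need from auction theory is that a posted price is optimal for a single item.

\begin{lemma}[\cite{Myerson81}]\label{lem:myerson}
If $(a,c)$ is a truthful mechanism for one item, with allocation rule $a$ and payment rule $c$, then $\E_{z\sim D_i}[c(z)^+]\leq r_i$.
\end{lemma}

The lemma is usually stated with $c$ in place of $c^+$. The two forms are equivalent, since $(a,\,c-c(0))$ is also truthful and $c-c(0)\geq c^+$. Appendix~\ref{app:myerson} gives the textbook proof, which yields the form above directly.

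\section{The Favorite-Item Decomposition}\label{sec:decomp}

We first remove the mechanism from the problem. If the seller refunds the buyer's value for everything she receives other than item $i$, then what remains is a mechanism for item $i$ alone. When $i$ is her favorite item, the refund is at most $N$.

\begin{lemma}[\cite{CDW16}]\label{lem:decomp}
$\Rev(D)\leq\SRev(D)+\E[N]$.
\end{lemma}

\begin{proof}
Fix a truthful mechanism $(x,p)$, and for each item $i$ define
\[
c_i(\vec v)=p(\vec v)-\sum_{j\neq i}v_j\,x_j(\vec v).
\]
A buyer with values $(v_i,\vec v_{-i})$ who reports $(z,\vec v_{-i})$ has utility $v_i\,x_i(z,\vec v_{-i})-c_i(z,\vec v_{-i})$. So for each fixed $\vec v_{-i}$, the pair $\big(x_i(\cdot,\vec v_{-i}),\,c_i(\cdot,\vec v_{-i})\big)$ is a truthful mechanism for one item. As $v_i$ is independent of $\vec v_{-i}$, Lemma~\ref{lem:myerson} gives $\E[c_i(\vec v)^+]\leq r_i$.

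For any $\vec v$, choosing $k$ with $v_k=\max_i v_i$ shows that
\[
p(\vec v)\;\leq\; c_k(\vec v)+\sum_{j\neq k}v_j\;\leq\;\sum_i c_i(\vec v)^+ + N.
\]
Taking expectations gives $\E[p(\vec v)]\leq\sum_i r_i+\E[N]$.
\end{proof}

\section{Main Result: $5\cdot\max\{\SRev,\BRev\}\geq\Rev$}\label{sec:main}

\begin{theorem}\label{thm:main}
For one additive buyer and any product distribution $D$ over $n$ items,
\[
\Rev(D)\;\leq\;\SRev(D)+4\cdot\BRev(D)\;\leq\;5\max\{\SRev(D),\BRev(D)\}.
\]
\end{theorem}

By Lemma~\ref{lem:decomp}, it remains to bound $\E[N]$. We compare the tail of $N$ with the tail of $V$, and then integrate.

\begin{lemma}[Crossing Twice]\label{lem:square}
For every $t\geq0$, $\;\Pr[N>2t]\leq\Pr[V>t]^2$.
\end{lemma}

\begin{proof}
For $k=1,\ldots,n$, define the events
\[
A_k=\Big\{\sum_{i<k}v_i\leq t<\sum_{i\leq k}v_i\Big\}
\qquad\text{and}\qquad
B_k=\Big\{\sum_{i>k}v_i>t\Big\}.
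\]
Since values are non-negative, the events $A_k$ partition $\{V>t\}$, and each $B_k$ is contained in $\{V>t\}$. The events $A_k$ and $B_k$ depend on disjoint sets of items, so they are independent.

Suppose that $N>2t$. Then $V>t$, so some $A_k$ occurs. The items other than $k$ are together worth at least $N>2t$, and those before $k$ are worth at most $t$, so $B_k$ occurs too. Therefore
\[
\Pr[N>2t]\;\leq\;\sum_k\Pr[A_k]\cdot\Pr[B_k]\;\leq\;\Pr[V>t]\cdot\sum_k\Pr[A_k]\;=\;\Pr[V>t]^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nonfav}
$\E[N]\leq4\cdot\BRev(D)$.
\end{proposition}

\begin{proof}
Let $b=\BRev(D)$, which we may assume is finite. By definition, $\Pr[V>t]\leq b/t$ for all $t>0$. So by Lemma~\ref{lem:square},
\[
\E[N]\;=\;2\int_0^\infty\Pr[N>2t]\,dt\;\leq\;2\int_0^\infty\min\Big\{1,\frac{b^2}{t^2}\Big\}\,dt\;=\;2(b+b)\;=\;4b.\qedhere
\]
\end{proof}

Substituting Proposition~\ref{prop:nonfav} into Lemma~\ref{lem:decomp} proves Theorem~\ref{thm:main}.

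One more line improves the constant. Since $N\leq V$, we in fact have $\Pr[N>t]\leq\min\{1,\,b/t,\,4b^2/t^2\}$. Integrating over $[0,b]$, $[b,4b]$, and $[4b,\infty)$ gives $\E[N]\leq(2+\ln4)\,b$, and hence a factor of $3+\ln4<4.39$. The best possible factor lies between $2.19$ and $2.5$~\cite{GH26}, and its exact value remains open.

\begin{thebibliography}{BILW20}

\bibitem[BILW20]{BILW20}
Moshe Babaioff, Nicole Immorlica, Brendan Lucier, and S.~Matthew Weinberg.
\newblock A simple and approximately optimal mechanism for an additive buyer.
\newblock {\em Journal of the ACM}, 67(4), 2020. Preliminary version in FOCS 2014. arXiv:1405.6146.

\bibitem[CDW16]{CDW16}
Yang Cai, Nikhil~R. Devanur, and S.~Matthew Weinberg.
\newblock A duality-based unified approach to Bayesian mechanism design.
\newblock In {\em STOC}, 2016. Full version: arXiv:1812.01577.

\bibitem[CGJ$^+$26]{CGJ26}
Yang Cai, Vineet Gupta, Yanchen Jiang, Christopher Liaw, Aranyak Mehta, Grigoris Velegkas, and Di~Wang.
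\newblock Improved revenue guarantees for selling separately and bundling.
\newblock arXiv:2609.28873, 2026.

\bibitem[CH13]{CH13}
Yang Cai and Zhiyi Huang.
\newblock Simple and nearly optimal multi-item auctions.
\newblock In {\em SODA}, 2013.

\bibitem[DDT17]{DDT17}
Constantinos Daskalakis, Alan Deckelbaum, and Christos Tzamos.
\newblock Strong duality for a multiple-good monopolist.
\newblock {\em Econometrica}, 85(3):735--767, 2017.

\bibitem[GH26]{GH26}
Yiannis Giannakopoulos and Johannes Hahn.
\newblock On the power of determinism in multi-item auctions.
\newblock arXiv:2609.35711, version of November 2026.

\bibitem[HJ74]{HJ74}
J{\o}rgen Hoffmann-J{\o}rgensen.
\newblock Sums of independent Banach space valued random variables.
\newblock {\em Studia Mathematica}, 52:159--186, 1974.

\bibitem[HN17]{HN17}
Sergiu Hart and Noam Nisan.
\newblock Approximate revenue maximization with multiple items.
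\newblock {\em Journal of Economic Theory}, 172:313--347, 2017.

\bibitem[Hua26]{Huang26}
Yichen Huang.
\newblock A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions.
\newblock arXiv:2610.24973, 2026.

\bibitem[KN00]{KN00}
Michael~J. Klass and Krzysztof Nowicki.
\newblock An improvement of Hoffmann-J{\o}rgensen's inequality.
\newblock {\em Annals of Probability}, 28(2):851--862, 2000.

\bibitem[LY13]{LY13}
Xinye Li and Andrew Chi-Chih Yao.
\newblock On revenue maximization for selling multiple independently distributed items.
\newblock {\em Proceedings of the National Academy of Sciences}, 110(28):11232--11237, 2013.

\bibitem[MS21]{MS21}
Will Ma and David Simchi-Levi.
\newblock Reaping the benefits of bundling under high production costs.
\newblock In {\em AISTATS}, 2021. arXiv:1512.02300.

\bibitem[Mye81]{Myerson81}
Roger~B. Myerson.
\newblock Optimal auction design.
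\newblock {\em Mathematics of Operations Research}, 6(1):58--73, 1981.

\end{thebibliography}

\appendix

\section{Summary of Known Proofs}\label{app:table}

Each row below gives a proven upper bound on $\Rev/\max\{\SRev,\BRev\}$ and the main ingredients of its proof, apart from single-item theory.

\begin{center}
\begin{tabular}{|l|c|p{0.64\textwidth}|}
\hline
Proof & Factor & Ingredients \\ \hline\hline
\cite{BILW20} & $6$ & Rebates; the bound $\Rev\leq n\cdot\SRev$; conditioning on the tail set; variance of the core; Chebyshev's inequality \\ \hline
\cite{CDW16} & $6$ & Discretization; duality; core-tail split of $\E[N]$; variance of the core; Chebyshev's inequality \\ \hline
\cite{MS21} & $5.2$ & Core-tail decomposition, with the two parts bounded jointly \\ \hline
\cite{CGJ26} & $3.52$ & Benchmark of~\cite{CDW16}; capped values; two extremal second-moment bounds \\ \hline
\cite{Huang26} & $3$ & Truncated menus; concavity of the residual; coordinate replacement; regular case and ironing \\ \hline
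\cite{Huang26} & $2.645$ & The same residual; cumulative entropy; tensorization \\ \hline
\cite{GH26} & $2.5$ & Discretization; Lagrangian dual with caps; weighted tail integrals \\ \hline
Theorem~\ref{thm:main} & $5$ & Rebates; first crossing of a running sum \\ \hline
\end{tabular}
\end{center}

\section{Omitted Proof from Section~\ref{sec:prelim}}\label{app:myerson}

\begin{proof}[Proof of Lemma~\ref{lem:myerson}]
Let $u(z)=z\,a(z)-c(z)$. For $y<z$, incentive compatibility gives
\[
(z-y)\,a(y)\;\leq\; u(z)-u(y)\;\leq\;(z-y)\,a(z).
\]
Hence $a$ is non-decreasing and $u(z)=u(0)+\int_0^z a(y)\,dy$, where $u(0)\geq0$ by individual rationality. For $s\in(0,1]$, define the price $\theta_s=\inf\{y\geq0: a(y)\geq s\}$. Then
\[
c(z)\;\leq\;\int_0^z\big(a(z)-a(y)\big)\,dy\;=\;\int_0^{a(z)}\theta_s\,ds\;\leq\;\int_0^1\theta_s\cdot\mathbb{I}(z\geq\theta_s)\,ds,
\]
where the last integrand is read as $0$ if $\theta_s=\infty$. The equality computes the area of $\{(y,s): y\geq 0,\ a(y)<s\leq a(z)\}$ in two ways, and the last inequality holds because $s\leq a(z)$ implies $\theta_s\leq z$. The right-hand side is non-negative, so it also bounds $c(z)^+$. Its expectation over $z\sim D_i$ is $\int_0^1\theta_s\cdot\Pr[v_i\geq\theta_s]\,ds\leq r_i$.
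\end{proof}

\end{document}
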